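\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label={\rm (\roman*)},leftmargin=2.5em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\res}{\mathscr D}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\title{Generalized Rothe diagrams and shellings for permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

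\begin{document}

\begin{abstract}
Let $G$ be a subgroup of $S_n$, and let $\Sigma/G$ be the quotient by $G$ of the Coxeter complex of $S_n$. Garsia and Stanton showed that a shelling of $\Sigma/G$ yields an explicit basis for the polynomial invariants of $G$ over the symmetric polynomials. By a theorem of Blum-Smith and Marques, a shelling can exist only if $G$ is generated by transpositions, double transpositions, and $3$-cycles. We prove that every such group admits a shelling, which answers a question of Blum-Smith.

The proof adapts Green and Xu's generalized Rothe diagrams of orthogonal roots. We attach a diagram to each coset of $G$ and order the cosets by the sizes of their diagrams. This gives an integral basis of orbit sums for every permutation group whose integral invariants are free over the symmetric polynomials, and it classifies the quasiparabolic subgroups of $S_n$ up to conjugacy. We also show that the shellability theorem fails in every simply-laced irreducible type other than $A$.
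\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a subgroup of the symmetric group $S_n$, acting on $\Z[t]=\Z[t_1,\dots,t_n]$ by permuting the variables. Let $\Sigma$ be the Coxeter complex of $S_n$, that is, the barycentric subdivision of the boundary of a simplex with $n$ vertices. The quotient $\Sigma/G$ is a cell complex with one top-dimensional simplex for each coset of $G$. We call a permutation \emph{small} if it is a transposition, a double transposition, or a $3$-cycle, and we call the sum of the monomials in a $G$-orbit an \emph{orbit sum}.

Garsia and Stanton \cite{gs} showed in 1984 that a shelling of $\Sigma/G$ produces a basis of orbit sums for the invariants of $G$ as a module over the symmetric polynomials. This leads to the problem of deciding for which groups a shelling exists. Shellings for Young subgroups, alternating groups, and diagonally embedded symmetric groups appear in the work of Garsia--Stanton \cite{gs} and Reiner \cite{reiner}, and Hersh \cite{hersh} found one for the wreath product $S_2\wr S_k$.

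Blum-Smith and Marques \cite{bsm} later proved that the invariants of $G$ are Cohen--Macaulay over every field if and only if $G$ is generated by small permutations. Their proof of sufficiency rests on a theorem of Lange \cite{lange}, which implies that $\Sigma/G$ is a ball or a sphere for these groups. Balls and spheres need not be shellable, so this argument supplies neither a shelling nor an explicit basis. Blum-Smith \cite{thesis} raised the question of whether $\Sigma/G$ is shellable for all of these groups. As far as we know, the question has remained open. Our main result answers it.

\begin{theorem}\label{thm:main}
The following are equivalent for a subgroup $G\le S_n$:
\begin{enumerate}
\item $G$ is generated by small permutations;
\item for each transposition $r\notin G$, there is a homogeneous $G$-invariant polynomial, not fixed by $r$, whose degree is at most the number of transpositions in the coset $rG$;
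\item $G$ is conjugate to a quasiparabolic subgroup of $S_n$, in the sense of Rains--Vazirani \cite{rv};
\item $\Sigma/G$ is shellable;
\item $\Z[t]^G$ has a basis over $\Z[t]^{S_n}$ consisting of orbit sums;
\item $\Bbbk[t]^G$ is Cohen--Macaulay for every field $\Bbbk$.
\end{enumerate}
\end{theorem}

The implication (vi)$\Rightarrow$(i) is quoted from \cite{bsm}, and (iv)$\Rightarrow$(v) is the Garsia--Stanton construction. The new content is that (i) implies (ii), (iii), and (iv), and hence (v).

Our method comes from the work of Green and Xu \cite{gx}. They attach a generalized Rothe diagram to a set of orthogonal roots, and they show that in many cases the cardinality of the diagram is a quasiparabolic level function. Their examples include permutations, perfect matchings, and labelled Fano planes. The stabilizers of these three objects are all generated by small permutations, which suggests looking for diagrams on the cosets of every group as in (i). We obtain such diagrams in three steps.

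\begin{enumerate}
\item[(a)] For each coset $x$, we group the positive roots whose reflections move $x$ into \emph{cells}, according to the coset to which they move it. In the examples from \cite{gx} mentioned above, each cell is a set of orthogonal roots.
\item[(b)] When a $G$-invariant polynomial is transported from one coset to a neighbouring one, it changes by a multiple of the product of the roots in a cell. Under condition (ii), this gives each cell a sign. The \emph{generalized Rothe diagram} of $x$ is the set of its positive cells.
\item[(c)] The cardinality of the diagram makes the cosets into a quasiparabolic set, and listing the cosets by this cardinality gives a shelling.
\end{enumerate}

The proof that (i) implies (v) uses no topology, and its only substantial external input is Huffman's list of the transitive groups generated by small permutations. Rains and Vazirani \cite{rv} constructed many quasiparabolic subgroups, including several sporadic ones in low rank, and they posed the problem of classifying them in all finite Coxeter groups. The equivalence of (i) and (iii) solves this problem, up to conjugacy, in type $A$.

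Steps (a)--(c) make sense in any finite Coxeter group, where the role of the small permutations is played by the reflections and the products of two reflections. However, the shellability theorem does not extend to the other simply-laced types.

\begin{theorem}\label{thm:de}
Every Weyl group of type $D_n$ $(n\ge4)$, $E_6$, $E_7$, or $E_8$ has a subgroup $G$, generated by products of two reflections, for which $\Sigma/G$ is a non-shellable sphere.
\end{theorem}

Section \ref{sec:background} reviews quotient complexes and quasiparabolic sets. Section \ref{sec:rothe} constructs the diagrams and compares them with those of \cite{gx}, and Section \ref{sec:small} shows that the construction applies to every group generated by small permutations. In Section \ref{sec:bases} we derive the bases and finish the proof of Theorem \ref{thm:main}. We prove Theorem \ref{thm:de} in Section \ref{sec:de}, and we discuss some remaining questions in Section \ref{sec:conclusion}.

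\section{Shellings and quasiparabolic sets}\label{sec:background}

\subsection{Quotients of Coxeter complexes}

Let $(W,S)$ be a finite Coxeter system, acting as a reflection group on a Euclidean space $V$. We write $T$ for the set of reflections and $W_J$ for the subgroup generated by $J\subseteq S$. We regard the roots as linear forms on $V$, so that they lie in the polynomial ring $\R[V]$. The set of positive roots is $\Phi_+$, and $s_\beta$ is the reflection in the root $\beta$.

For $W=S_n$, we take $V=\R^n$ and $wt_i=t_{w(i)}$. The positive roots are the forms $t_i-t_j$ with $i<j$, and we identify the simple reflection $(i,i+1)$ with the integer $i$.

The \emph{Coxeter complex} $\Sigma$ is the set of cosets $wW_J$, ordered by reverse inclusion. Fix a subgroup $G\le W$, and let $X=W/G$. We identify the $G$-orbit of the face $w^{-1}W_J$ with the pair $(J,W_Jx)$, where $x=wG\in X$. The facets of the quotient $\Sigma/G$ are then the elements of $X$, and the faces of the facet $x$ are the pairs $(J,W_Jx)$ for $J\subseteq S$. Such a face lies in the facet $y$ if and only if $y\in W_Jx$.

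\begin{defn}\label{def:shelling}
A \emph{shelling} of $\Sigma/G$ is a total order on $X$ such that each $x\in X$ has a \emph{restriction set} $R(x)\subseteq S$ satisfying
\begin{equation}\label{eq:shelling}
x\text{ is the first element of }W_Jx\quad\Longleftrightarrow\quad J\cap R(x)=\emptyset
\end{equation}
for all $J\subseteq S$.
\end{defn}

This is the usual notion \cite{bjorner,gs}: it says that $x$ meets the earlier facets in the union of its codimension one faces indexed by $R(x)$. Taking $J=\{s\}$ shows that $s\in R(x)$ if and only if $sx$ precedes $x$. Taking $J=S$ shows that $R(x)$ is empty only for the first facet.

\subsection{Quasiparabolic sets}

\begin{defn}[{\cite[Section 2]{rv}}]\label{def:qp}
Let $X$ be a $W$-set, and let $\rho:X\to\Z$ satisfy $|\rho(sx)-\rho(x)|\le1$ for all $s\in S$ and $x\in X$. We call $X$ \emph{quasiparabolic}, with \emph{level function} $\rho$, if the following hold for all $x\in X$, $r\in T$, and $s\in S$:
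\begin{itemize}[leftmargin=3.5em]
\item[(QP1)] $\rho(rx)=\rho(x)$ implies $rx=x$;
\item[(QP2)] $\rho(rx)>\rho(x)$ and $\rho(srx)<\rho(sx)$ together imply $rx=sx$.
\end{itemize}
A subgroup $H\le W$ is \emph{quasiparabolic} if $W/H$ is quasiparabolic when the level of a coset is the least length of its elements. The \emph{descent set} of $x$ is $\Des(x)=\{s\in S:\rho(sx)<\rho(x)\}$.
\end{defn}

\begin{prop}\label{prop:shell}
Suppose that $X=W/G$ is quasiparabolic with level function $\rho$. Every total order on $X$ along which $\rho$ weakly increases is a shelling of $\Sigma/G$, with restriction sets $R(x)=\Des(x)$.
\end{prop}

\begin{proof}
Rains and Vazirani \cite[Section 2]{rv} prove that if an element of a quasiparabolic set has no descents, then its level is strictly less than that of every other element of its orbit. The axioms are inherited by $W_J$, so we may apply this result to $X$ as a $W_J$-set. It shows that $x$ is first in $W_Jx$ whenever $J\cap\Des(x)=\emptyset$. Conversely, if $s\in J\cap\Des(x)$, then $sx$ is an element of $W_Jx$ that precedes $x$.
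\end{proof}

\section{Generalized Rothe diagrams of cosets}\label{sec:rothe}

Throughout this section, $W$ is any finite Coxeter group, $G$ is a subgroup, and $X=W/G$. We define the diagrams in Section \ref{sec:defs}, give examples in Section \ref{sec:examples}, and prove in Section \ref{sec:qp} that they make $X$ quasiparabolic.

\subsection{Key definitions}\label{sec:defs}

\begin{defn}
Two distinct elements $x,y\in X$ are \emph{neighbours} if $y=rx$ for some $r\in T$. In this case we define
\[
C(x,y)=\{\beta\in\Phi_+:s_\beta x=y\}\qquad\text{and}\qquad \Delta_{x,y}=\prod_{\beta\in C(x,y)}\beta,
\]
and we call $C(x,y)$ a \emph{cell} of $x$.
\end{defn}

The cells of $x$ are nonempty and pairwise disjoint, and we have $C(x,y)=C(y,x)$. Since $ws_\beta w^{-1}=s_{w\beta}$, we also have
\begin{equation}\label{eq:transport}
C(wx,wy)=\Phi_+\cap\{\pm w\beta:\beta\in C(x,y)\}\qquad(w\in W).
\end{equation}
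For $f\in\R[V]^G$ and $x=wG$, the polynomial $f_x:=wf$ depends only on $x$.

\begin{lemma}\label{lem:divide}
If $x$ and $y$ are neighbours, then $\Delta_{x,y}$ divides $f_x-f_y$.
\end{lemma}

\begin{proof}
For each $\beta\in C(x,y)$, the polynomial $f_x-f_y=f_x-s_\beta f_x$ vanishes on the hyperplane $\beta=0$. Distinct positive roots are not proportional, so their product divides it.
\end{proof}

\begin{defn}\label{def:diagram}
For $f\in\R[V]^G$ and neighbours $x,y\in X$, let $c_f(x,y)$ be the constant term of the polynomial $(f_x-f_y)/\Delta_{x,y}$.
\begin{enumerate}
\item We call $f$ a \emph{potential} for $G$ if $c_f(x,y)\ne0$ for all neighbours $x$ and $y$.
\item Given a potential $f$, the \emph{generalized Rothe diagram} of $x\in X$ is
\[
\res(x)=\{C(x,y): y\text{ is a neighbour of }x\text{ and }c_f(x,y)>0\},
\]
and the \emph{level} of $x$ is $\rho(x)=|\res(x)|$.
\item We call $G$ \emph{split} if for each $r\in T\setminus G$ there is a homogeneous $h\in\R[V]^G$ with $rh\ne h$ and $\deg h\le|T\cap rG|$. We call such an $h$ a \emph{witness} for $r$.
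\end{enumerate}
\end{defn}

Condition (ii) of Theorem \ref{thm:main} says that $G$ is split in $S_n$. The divisibility in Lemma \ref{lem:divide} is of the kind familiar from the work of Goresky--Kottwitz--MacPherson \cite{gkm}, except that an edge is now labelled by a product of roots.

\begin{lemma}\label{lem:potential}
Every split subgroup has a potential.
\end{lemma}

\begin{proof}
For fixed neighbours $x$ and $y$, the map $f\mapsto c_f(x,y)$ is a linear functional on $\R[V]^G$. A real vector space is not a finite union of proper subspaces, so it suffices to show that each of these functionals is nonzero.

By \eqref{eq:transport} we have $c_f(wx,wy)=\pm c_f(x,y)$, so we may assume that $x=G$ and $y=rG$ with $r\in T\setminus G$. Then $\deg\Delta_{x,y}=|T\cap rG|$. If $h$ is a witness for $r$, then $h-rh$ is a nonzero multiple of $\Delta_{x,y}$ whose degree is at most $\deg\Delta_{x,y}$. The quotient is therefore a nonzero constant.
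\end{proof}

\subsection{Motivating examples}\label{sec:examples}

The following examples show how Definition \ref{def:diagram} recovers diagrams and levels from \cite{gx}. They are not needed in later proofs.

\begin{exa}[Permutations]
Let $W=S_k\times S_k$, with variables $t_i$ and $t_i'$, and let $G$ be the diagonal subgroup. Identify $X$ with $S_k$, and take $f_\pi=-\sum_it_it'_{\pi(i)}$. The neighbours of $\pi$ are the permutations $\pi\circ(i,j)$ with $i<j$, and
\[
f_\pi-f_{\pi\circ(i,j)}=(t_i-t_j)(t'_{\pi(j)}-t'_{\pi(i)}).
\]
The corresponding cell lies in $\res(\pi)$ exactly when $\pi(i)>\pi(j)$. Sending this cell to the box $(i,\pi(j))$ identifies $\res(\pi)$ with the classical Rothe diagram of $\pi$.
\end{exa}

\begin{exa}[Labelled Fano planes]
Let $W=S_7$, let $X$ be the set of Fano planes on $\{1,\dots,7\}$, and let $f_x$ be the sum of $t_at_bt_c$ over the lines $\{a,b,c\}$ of $x$. Fix a point $c$, and write the lines through it as $\{c,a_i,b_i\}$, where $a_i<b_i$ and $1\le i\le3$. The three transpositions $(a_i,b_i)$ all send $x$ to the same plane $y$, and
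\[
f_x-f_y=\pm(t_{a_1}-t_{b_1})(t_{a_2}-t_{b_2})(t_{a_3}-t_{b_3}).
\]
The sign is positive exactly when $\{a_1,a_2,a_3\}$ is a line of $x$. In that case $\{b_1,b_2,b_3\}$ is not a line, and each $b_i$ exceeds the third point $a_i$ on the line through the other two. These triples $\{b_1,b_2,b_3\}$ are precisely the ones that make up Green and Xu's diagram of $x$ \cite[Section 4.2]{gx}.
\end{exa}

\begin{exa}[Orthogonal bases]\label{exa:frames}
Let $W$ have type $D_{2k}$, $E_7$, or $E_8$, and let $X$ be the set of orthogonal bases consisting of positive roots. In type $D_{2k}$ these correspond to perfect matchings. By \cite[Section 2]{gx}, $W$ acts transitively on $X$, and each positive root outside $x\in X$ lies in the $D_4$-subsystem spanned by a unique quadruple in $x$. The positive roots of this subsystem form three orthogonal quadruples: an alignment $Q_0$, a crossing $Q_1$, and a nesting $Q_2$. A reflection in a root of one quadruple exchanges the other two.

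Take $f_x=-\sum_{\beta\in x}\beta^4$. Expanding in the standard coordinates of type $D_4$ gives
\[
\sum_{\beta\in Q_i}\beta^4-\sum_{\beta\in Q_j}\beta^4=12\prod_{\beta\in Q_l}\beta
\qquad\text{for }\{i,j,l\}=\{0,1,2\}\text{ with }i<j.
\]
Hence $f$ is a potential, and a quadruple of type $Q_j$ in $x$ contributes $j$ cells to $\res(x)$. It follows that $\rho(x)$ is the number of crossings plus twice the number of nestings, which is the level used in \cite{gx5} and \cite[Corollary 4.2]{gx}.
\end{exa}

\subsection{Quasiparabolic structure}\label{sec:qp}

Fix a potential $f$. Let $L(x)$ be the set of neighbours $y$ of $x$ with $c_f(x,y)>0$, so that $\rho(x)=|L(x)|$.

\begin{lemma}\label{lem:lower}
Let $x\in X$ and $s\in S$.
\begin{enumerate}
\item If $y$ is a neighbour of $x$, then exactly one of $y\in L(x)$ and $x\in L(y)$ holds.
\item If $y\ne sx$ is a neighbour of $x$, then $y\in L(x)$ if and only if $sy\in L(sx)$.
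\item We have $L(sx)\subseteq sL(x)\cup\{x\}$. If $x\in L(sx)$, then equality holds and the union is disjoint.
\item There exists $x_0\in X$ with $L(x_0)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $c_f(y,x)=-c_f(x,y)\ne0$.

Let $\alpha$ be the simple root of $s$. If $y\ne sx$, then $\alpha\notin C(x,y)$. Since $s$ permutes $\Phi_+\setminus\{\alpha\}$, Equation \eqref{eq:transport} gives $s\Delta_{x,y}=\Delta_{sx,sy}$. We also have $s(f_x-f_y)=f_{sx}-f_{sy}$, and $s$ preserves constant terms. Hence $c_f(sx,sy)=c_f(x,y)$, which proves (ii).

If $z\in L(sx)$ and $z\ne x$, then (ii) applied to $y=sz$ shows that $z\in sL(x)$. If $x\in L(sx)$, then $sx\notin L(x)$ by (i), so (ii) also gives $sL(x)\subseteq L(sx)\setminus\{x\}$. This proves (iii).

For (iv), choose $p\in V$ at which all positive roots take positive values. After scaling $p$ towards the origin, we may assume that $f_x(p)-f_y(p)$ has the sign of $c_f(x,y)$ for all neighbours $x$ and $y$. Any $x_0$ that minimizes $f_x(p)$ then has $L(x_0)=\emptyset$.
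\end{proof}

\begin{theorem}\label{thm:qp}
Suppose that $G$ has a potential. Then $X$ is quasiparabolic with level function $\rho(x)=|\res(x)|$, and $G$ is conjugate to a quasiparabolic subgroup of $W$. Listing $X$ by weakly increasing level gives a shelling of $\Sigma/G$.
\end{theorem}

\begin{proof}
Let $x_0$ be as in Lemma \ref{lem:lower} (iv), and let $d(x)$ be the least length of an element $w\in W$ with $wx_0=x$. We first show, by induction on $d(x)$, that
\begin{equation}\label{eq:down}
y\in L(x)\quad\Longrightarrow\quad d(y)<d(x).
\end{equation}
This is vacuous for $x=x_0$. Otherwise, write $x=sx'$ with $s\in S$ and $d(x')=d(x)-1$. By Lemma \ref{lem:lower} (iii), either $y=x'$, or $y=sy'$ with $y'\in L(x')$. In the second case, induction gives $d(y)\le d(y')+1\le d(x')$. This proves \eqref{eq:down}.

By \eqref{eq:down} and Lemma \ref{lem:lower} (i), neighbours $x$ and $y$ always satisfy $d(x)\ne d(y)$, and $y\in L(x)$ if and only if $d(y)<d(x)$. In particular, for $x=sx'$ as above we have $x'\in L(x)$, so $\rho(x)=\rho(x')+1$ by Lemma \ref{lem:lower} (iii). It follows by induction that $\rho=d$. Thus simple reflections change the level by at most $1$, and (QP1) holds.

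To prove (QP2), suppose that $\rho(rx)>\rho(x)$ and $rx\ne sx$. Then $rx$ is a neighbour of $x$ outside $L(x)$. By Lemma \ref{lem:lower} (ii), $srx$ is a neighbour of $sx$ outside $L(sx)$, so $\rho(srx)>\rho(sx)$.

Since $\rho=d$, the stabilizer of $x_0$ is a quasiparabolic subgroup, and it is conjugate to $G$. The last assertion is Proposition \ref{prop:shell}.
\end{proof}

The restriction sets of this shelling can be read from the diagrams: a simple reflection lies in $\Des(x)$ if and only if its root belongs to a cell in $\res(x)$.

\section{Groups generated by small permutations}\label{sec:small}

The goal of this section is to prove that every subgroup of $S_n$ generated by small permutations is split (Theorem \ref{thm:split}). We will repeatedly use the fact that a transposition $r'$ lies in $rG$ if and only if $rr'\in G$.

\subsection{Transitive groups}

For $k\ge2$, let $M_k=S_2\wr S_k\le S_{2k}$ be the stabilizer of a perfect matching, whose pairs we call \emph{blocks}. Let $M_k^+$ be the subgroup of even permutations in $M_k$.

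\begin{theorem}[{Huffman \cite[Theorem 2.1]{huffman}; see also \cite{lm}}]\label{thm:huffman}
Up to conjugacy, a transitive subgroup of $S_m$ generated by small permutations is one of the following:
\begin{enumerate}
\item the symmetric group or the alternating group;
\item $M_k$ or $M_k^+$, where $m=2k\ge4$;
\item the dihedral group of order $10$ acting on $\Z/5\Z$, the group $PSL_2(5)$ acting on $\FF_5\cup\{\infty\}$, the group $GL_3(2)$ acting on $\FF_2^3\setminus\{0\}$, or the group $AGL_3(2)$ acting on $\FF_2^3$.
\end{enumerate}
\end{theorem}

The groups in (iii) are primitive. A primitive group containing a transposition is the full symmetric group, so $S_m$ and $M_k$ are the only groups on the list that contain a transposition. For $H=S_m$ or $H=M_k$, we define
\[
\Delta_H=\prod_{i<j,\ (i,j)\in H}(t_i-t_j).
\]
We have $g\Delta_H=\sgn(g)\Delta_H$ for all $g\in H$. For $M_k$, this holds because a transposition inside a block negates $\Delta_H$, while an order-preserving exchange of two blocks is even and fixes $\Delta_H$.

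\begin{lemma}\label{lem:transitive}
Every group $H$ in Theorem \ref{thm:huffman} is split in $S_m$.
\end{lemma}

\begin{proof}
Let $r=(a,b)$ be a transposition outside $H$. If $H$ is the alternating group, then $rH$ contains all transpositions, so $\Delta_{S_m}$ is a witness.

Suppose that $H$ is $M_k$ or $M_k^+$. If $a$ and $b$ lie in distinct blocks $\{a,a'\}$ and $\{b,b'\}$, then $rH$ contains both $r$ and $(a',b')$. The sum of $t_it_j$ over the blocks $\{i,j\}$ is then a witness. If $\{a,b\}$ is a block, then $H=M_k^+$ and $rH$ contains all $k$ transpositions of $M_k$, so $\Delta_{M_k}$ is a witness.

In the four remaining cases $H$ is primitive, so $\langle H,r\rangle=S_m$. It therefore suffices to find a homogeneous invariant that is not symmetric and has degree at most $|T\cap rH|$.

For the dihedral group, the map $z\mapsto a+b-z$ is a double transposition with $r$ as a factor, so $|T\cap rH|\ge2$. We take the quadratic invariant $\sum_it_it_{i+1}$.

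The group $PSL_2(5)$ is $2$-transitive, so we may assume that $r=(0,\infty)$. Since $-1$ is a square in $\FF_5$, the group contains the maps $z\mapsto1/z$, $z\mapsto-1/z$, and $z\mapsto1-z$. The first two are $(0,\infty)(2,3)$ and $(0,\infty)(1,4)$, so $|T\cap rH|\ge3$. The first and third generate a group of order $6$ preserving $\{0,1,\infty\}$. The orbit of this triple thus contains at most $10$ of the $20$ triples, and we take the orbit sum of $t_0t_1t_\infty$.

For $GL_3(2)$, put $c=a+b$. The six points other than $c$ form three pairs $\{z,z+c\}$. As $\ell$ runs over the nonzero linear functions on $\FF_2^3/\langle c\rangle$, the maps $z\mapsto z+\ell(z)c$ give the products of any two of the three corresponding transpositions. Hence $|T\cap rH|\ge3$, and we take the sum of the cubic monomials indexed by the seven lines.

For $AGL_3(2)$, there are four pairs $\{z,z+c\}$, where again $c=a+b$. Letting $\ell$ run over the six nonconstant affine functions on $\FF_2^3/\langle c\rangle$ gives the products of any two of the four corresponding transpositions. Hence $|T\cap rH|\ge4$, and we take the sum of the quartic monomials indexed by the fourteen affine planes.
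\end{proof}

\subsection{Bridges between orbits}

For the rest of this section, let $G\le S_n$ be generated by small permutations. For each orbit $O$ of $G$, let $G^O\le\Sym(O)$ be the group induced on $O$, and let $K_O$ be the group of elements of $G$ supported in $O$. Then $K_O$ is normal in $G^O$, and $G^O$ is one of the groups in Theorem \ref{thm:huffman}.

We call $O$ \emph{active} if $K_O\ne G^O$. A \emph{bridge} between distinct orbits $O$ and $O'$ is an element $rr'\in G$, where $r$ and $r'$ are transpositions of $O$ and $O'$, respectively. Every small element of $G$ is either a bridge or supported in one orbit. The next two lemmas describe how the orbits fit together. They are a permutation version of the analysis of reducible groups in \cite{lm}, and we prove them directly.

\begin{lemma}\label{lem:kernel}
Let $O$ be an orbit of $G$.
\begin{enumerate}
\item If $G^O\ne\Sym(O)$, then $K_O$ contains every even element of $G^O$.
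\item If $O$ is active, then $K_O$ is the kernel of a surjection $\pi_O:G^O\to S_{q(O)}$ of one of the following kinds:
\begin{enumerate}
\item[{\rm(a)}] $q(O)=2$, the group $G^O$ is $\Sym(O)$ or $M_k$, and $\pi_O$ is the sign;
\item[{\rm(b)}] $q(O)=|O|\ge3$, the group $G^O$ is $\Sym(O)$, and $\pi_O$ is its action on $O$;
\item[{\rm(c)}] $q(O)=3$, $|O|=4$, the group $G^O$ is $\Sym(O)$, and $\pi_O$ is its action on the three perfect matchings of $O$.
\end{enumerate}
In each case, $\pi_O$ maps the transpositions of $G^O$ onto the transpositions of $S_{q(O)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G^O$ contains no transposition, then no bridge meets $O$, so $K_O=G^O$.

Suppose that $G^O=M_k$. Some small element $g\in G$ moves a block. The transpositions of $M_k$ preserve every block, and $M_k$ has no $3$-cycles. Hence $g$ is a double transposition that exchanges two blocks, and $g\in K_O$. The double transpositions of this form are conjugate in $M_k$ and generate $M_k^+$, so $M_k^+\le K_O$. This proves (i), and it proves (ii) when $G^O\ne\Sym(O)$.

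The remaining case of (ii) holds because a proper normal subgroup of a symmetric group is the alternating group, the trivial group, or the Klein four-group in $S_4$.
\end{proof}

Let $\Gamma$ be the graph whose vertices are the active orbits, with two orbits adjacent if there is a bridge between them. Restriction to the active orbits, followed by the maps $\pi_O$, gives a homomorphism
\[
\pi:\prod_OG^O\longrightarrow\prod_{O\text{ active}}S_{q(O)}.
\]
Its kernel $\prod_OK_O$ lies in $G$. Writing $\overline G=\pi(G)$, we therefore have
\begin{equation}\label{eq:preimage}
G=\pi^{-1}(\overline G),\qquad\text{and}\qquad \overline G\cap S_{q(O)}=1\ \text{ for each active }O.
\end{equation}
If a bridge meets an inactive orbit, then both of its transpositions lie in $G$, so the bridge lies in $\ker\pi$. Hence $\overline G$ is generated by the images of the bridges between active orbits. It follows that $\overline G$ is the direct product of subgroups $\overline G_{\mathcal C}\le\prod_{O\in\mathcal C}S_{q(O)}$, one for each connected component $\mathcal C$ of $\Gamma$. Each $\overline G_{\mathcal C}$ projects onto each of its factors, so $\Gamma$ has no isolated vertex.

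\begin{lemma}\label{lem:components}
For each component $\mathcal C$ of $\Gamma$, one of the following holds.
\begin{enumerate}
\item We have $q(O)=2$ for all $O\in\mathcal C$, and $\overline G_{\mathcal C}$ consists of the tuples with an even number of nontrivial entries.
\item We have $\mathcal C=\{O,O'\}$ and $q(O)=q(O')=q\ge3$. After renumbering the points on which one factor acts, $\overline G_{\mathcal C}$ is the diagonal subgroup of $S_q\times S_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q(O)=2$ throughout $\mathcal C$, then $\overline G_{\mathcal C}$ is generated by the indicator vectors of the edges of a connected graph. This gives (i).

Suppose instead that $q(O)\ge3$ for some $O\in\mathcal C$. Choose transpositions $r_1,r_2$ of $O$ whose images under $\pi_O$ do not commute. Since $G^O=\Sym(O)$, any bridge meeting $O$ can be conjugated in $G$ so that its factor on $O$ is a prescribed transposition.

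If $O$ had two distinct neighbours in $\Gamma$, there would be bridges $r_1r'$ and $r_2r''$ with $r'$ and $r''$ supported in different orbits. Their commutator is the commutator of $r_1$ and $r_2$, which would then lie in $K_O$. This contradicts the choice of $r_1$ and $r_2$, so $O$ has a unique neighbour $O'$.

Now take bridges $r_1r_1'$ and $r_2r_2'$ between $O$ and $O'$. If $q(O')=2$, then the image of their product is a nontrivial element of $\overline G\cap S_{q(O)}$, contrary to \eqref{eq:preimage}. Hence $q(O')\ge3$, and the previous paragraph applied to $O'$ shows that $\mathcal C=\{O,O'\}$.

The group $\overline G_{\mathcal C}$ projects onto both factors and meets each trivially, so it is the graph of an isomorphism $S_{q(O)}\to S_{q(O')}$. Since there is a bridge, this isomorphism preserves the class of transpositions. It is therefore induced by a bijection of the underlying points, which gives (ii).
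\end{proof}

\subsection{Existence of witnesses}

\begin{theorem}\label{thm:split}
Every subgroup $G\le S_n$ generated by small permutations is split.
\end{theorem}

\begin{proof}
Let $r=(a,b)\notin G$, and let $O$ be the orbit of $a$. If $b\notin O$, then the linear invariant $\sum_{i\in O}t_i$ is a witness. We may thus assume that $r\in\Sym(O)$.

Suppose that $r\notin G^O$. Lemma \ref{lem:transitive} provides a witness $h$ for $r$ with respect to $G^O\le\Sym(O)$, and $h$ is $G$-invariant. By Lemma \ref{lem:kernel} (i), every transposition in $rG^O$ lies in $rK_O\subseteq rG$. Hence $h$ is also a witness with respect to $G$.

Finally, suppose that $r\in G^O$. Then $O$ is active, and we let $\mathcal C$ be its component. In case (i) of Lemma \ref{lem:components}, put
\[
h=\prod_{P\in\mathcal C}\Delta_{G^P}.
\]
This polynomial is $G$-invariant, and $rh=-h$. Its degree is the total number of transpositions in the groups $G^P$ for $P\in\mathcal C$. All of these lie in $rG$ by \eqref{eq:preimage}, so $h$ is a witness.

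In case (ii) of Lemma \ref{lem:components}, we choose polynomials $u_1,\dots,u_q$ that $G^O$ permutes according to $\pi_O$. If $\pi_O$ is of kind (b), these are the variables indexed by $O$. If it is of kind (c), they are the quadrics $t_it_j+t_kt_l$ indexed by the perfect matchings of $O$. In both cases, their degree $e$ is the number of transpositions of $O$ that map to a given transposition of $S_q$. Define $u_1',\dots,u_q'$ and $e'$ in the same way for $O'$, using the numbering in Lemma \ref{lem:components} (ii).

The polynomial $h=\sum_iu_iu_i'$ is $G$-invariant and has degree $e+e'$. If $\pi_O(r)=(i,j)$, then
\[
h-rh=(u_i-u_j)(u_i'-u_j')\ne0.
\]
By \eqref{eq:preimage}, the coset $rG$ contains the $e$ transpositions of $O$ and the $e'$ transpositions of $O'$ that map to $(i,j)$. Hence $h$ is a witness.
\end{proof}

\section{Bases for invariant rings}\label{sec:bases}

\subsection{Descent monomials}

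Let $G\le S_n$, and fix a shelling of $\Sigma/G$. By a \emph{partition} we mean a sequence of integers $\lambda_1\ge\dots\ge\lambda_n\ge0$, and we write $t^\lambda=\prod_it_i^{\lambda_i}$. For $x=wG$, let $\delta(x)$ be the partition with $\delta(x)_i=|\{j\in R(x):j\ge i\}|$, and let $b_x$ be the orbit sum of the monomial
\begin{equation}\label{eq:monomial}
w^{-1}t^{\delta(x)}=\prod_{j\in R(x)}t_{w^{-1}(1)}t_{w^{-1}(2)}\cdots t_{w^{-1}(j)}.
\end{equation}
This orbit sum does not depend on the choice of $w\in x$. The next result is the construction of Garsia and Stanton \cite{gs}; we include a proof that works over $\Z$.

\begin{prop}\label{prop:basis}
The set $\{b_x:x\in X\}$ is a basis of $\Z[t]^G$ over $\Z[t]^{S_n}$.
\end{prop}

\begin{proof}
For a partition $\mu$, let $E_\mu=\prod_{i=1}^ne_i^{\mu_i-\mu_{i+1}}$, where $e_i$ is the $i$th elementary symmetric polynomial and $\mu_{n+1}=0$. The $E_\mu$ form a $\Z$-basis of $\Z[t]^{S_n}$, and the lexicographically leading term of $E_\mu$ is $t^\mu$. We need to show that the products $E_\mu b_x$ form a $\Z$-basis of $\Z[t]^G$.

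The \emph{shape} of a monomial is the partition obtained by sorting its exponents. Fix a partition $\lambda$, and let $J=\{i<n:\lambda_i=\lambda_{i+1}\}$, so that $W_J$ is the stabilizer of $t^\lambda$. Let $A_{\le\lambda}$ be the span of the orbit sums of degree $|\lambda|$ whose shape is lexicographically at most $\lambda$, and define $A_{<\lambda}$ similarly. For $F\in A_{\le\lambda}$, let $F_\lambda:X\to\Z$ send $wG$ to the coefficient of $t^\lambda$ in $wF$. If $F$ is the orbit sum of $w^{-1}t^\lambda$, then $F_\lambda$ is the indicator function of the $W_J$-orbit of $wG$. Hence $F\mapsto F_\lambda$ identifies $A_{\le\lambda}/A_{<\lambda}$ with the group of $W_J$-invariant functions $X\to\Z$.

The sequence $\mu=\lambda-\delta(x)$ is a partition if and only if $J\cap R(x)=\emptyset$. By \eqref{eq:shelling}, this happens exactly when $x$ is the first element of its $W_J$-orbit. For such an $x$, comparing leading terms in $w(E_\mu b_x)=E_\mu\cdot wb_x$ for all $w\in S_n$ shows that $E_\mu b_x\in A_{\le\lambda}$, and that $(E_\mu b_x)_\lambda$ is the indicator function of $W_{S\setminus R(x)}x$.

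The set $W_{S\setminus R(x)}x$ is a union of $W_J$-orbits, and its first element is $x$ by \eqref{eq:shelling}. If we order the $W_J$-orbits by their first elements, then the functions $(E_\mu b_x)_\lambda$ are related to the indicator functions of the orbits by a unitriangular matrix. The products $E_\mu b_x$ with $\mu+\delta(x)=\lambda$ therefore give a $\Z$-basis of $A_{\le\lambda}/A_{<\lambda}$. There are finitely many shapes in each degree, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:split} shows that (i) implies (ii). Lemma \ref{lem:potential} and Theorem \ref{thm:qp} show that (ii) implies (iii). Conjugate subgroups have isomorphic coset spaces, so (iii) implies (iv) by Proposition \ref{prop:shell}, and (iv) implies (v) by Proposition \ref{prop:basis}.

For any field $\Bbbk$, the orbit sums form a $\Bbbk$-basis of $\Bbbk[t]^G$, so $\Bbbk[t]^G=\Bbbk\otimes\Z[t]^G$. If (v) holds, then $\Bbbk[t]^G$ is a finite free module over $\Bbbk[e_1,\dots,e_n]$, which gives (vi). Finally, (vi) implies (i) by the theorem of Blum-Smith and Marques \cite[Theorem 1.1]{bsm} recalled in the introduction.
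\end{proof}

\subsection{Labelled pentagons}

We illustrate the construction with a group that does not occur in Section \ref{sec:examples}.

\begin{exa}
Let $G\le S_5$ be the symmetry group of the pentagon with consecutive vertices $1,2,3,4,5$. We identify $wG$ with the pentagon $w(1)\cdots w(5)$, and we take $f_x=-\sum t_it_j$, summed over the edges of $x$.

Each of the five paths $a,b,c,d$ in $x$ gives a neighbour $y=(a,d)x=(b,c)x$, with
\[
f_x-f_y=-(t_a-t_d)(t_b-t_c).
\]
The corresponding cell lies in $\res(x)$ if and only if $(a-d)(b-c)<0$. Table \ref{table:pentagons} lists the resulting levels, descent sets, and exponent vectors of the monomials \eqref{eq:monomial}. The orbit sums of these twelve monomials form a basis of $\Z[t]^G$ over $\Z[t]^{S_5}$.
\end{exa}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c||c|c|l|c|}
\hline
$x$ & $\rho(x)$ & $\Des(x)$ & exponents & $x$ & $\rho(x)$ & $\Des(x)$ & exponents\\
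\hline
12453 & 0 & $\emptyset$ & 00000 & 13524 & 3 & $\{2,3\}$ & 21020\\
12354 & 1 & $\{1,3\}$ & 21100 & 13245 & 3 & $\{1,2,4\}$ & 31210\\
12543 & 1 & $\{2,4\}$ & 22011 & 12435 & 3 & $\{1,3,4\}$ & 32120\\
13254 & 2 & $\{2\}$ & 10100 & 14235 & 4 & $\{1,3\}$ & 20110\\
12534 & 2 & $\{3\}$ & 11010 & 13425 & 4 & $\{2,4\}$ & 21120\\
12345 & 2 & $\{1,4\}$ & 21110 & 14325 & 5 & $\{1,2,3,4\}$ & 41230\\
\hline
\end{tabular}
\smallskip
\caption{A shelling and a basis for the dihedral group of order $10$}
\label{table:pentagons}
\end{table}

\section{Types \texorpdfstring{$D$ and $E$}{D and E}}\label{sec:de}

We construct a non-shellable quotient in type $D_4$, and then we pass to larger types through a parabolic subgroup.

Identify $\R^4$ with the quaternions, so that $W(D_4)$ consists of the signed permutations of $\{1,i,j,k\}$ with an even number of sign changes. Left multiplication by $\{\pm1,\pm i,\pm j,\pm k\}$ gives a subgroup $Q\le W(D_4)$ of order $8$. It is normalized by the $3$-cycle $\gamma=(i,j,k)$, and we set $G_0=Q\rtimes\langle\gamma\rangle$.

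\begin{lemma}\label{lem:g0}
\begin{enumerate}
\item The group $G_0$ is generated by products of two reflections.
\item No product of two distinct commuting reflections lies in $G_0$.
\item Every maximal standard parabolic subgroup of $W(D_4)$ acts transitively on $W(D_4)/G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutators of $\gamma$ with the elements of $Q$ generate $Q$. Hence $G_0$ is generated by conjugates of $\gamma$, which proves (i). Every involution of $G_0$ lies in $Q$, so the only involution is $-1$. This proves (ii).

Part (iii) is equivalent to the statement that $G_0$ is transitive on the $W(D_4)$-orbit of each fundamental weight. Three of these orbits have size $8$, and $Q$ is transitive on them because it acts freely on nonzero vectors. The fourth is the set of roots. A suitable element of $Q$ takes any root to $1+u$ for some $u\in\{\pm i,\pm j,\pm k\}$. Since $(-u)(1+u)=1-u$ and $\gamma$ permutes $i,j,k$ cyclically, these six roots lie in a single $G_0$-orbit.
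\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:de}]
First let $W=W(D_4)$, with $s_2$ corresponding to the central node. Suppose for a contradiction that $x_1,x_2,\dots,x_8$ is a shelling of $\Sigma/G_0$. If $R(x)\subseteq\{s\}$ for some $s\in S$, then $x$ is first in $W_{S\setminus\{s\}}x$, so $x=x_1$ by Lemma \ref{lem:g0} (iii). Hence $|R(x)|\ge2$ for all $x\ne x_1$.

If $sx=s'x$ for distinct $s,s'\in S$, then a conjugate of $ss'$ lies in $G_0$, so $s_2\in\{s,s'\}$ by Lemma \ref{lem:g0} (ii). Applying this to two elements of $R(x_2)$ gives $s_2x_2=x_1$.

Now choose distinct $s,s'\in R(x_3)$, so that $sx_3,s'x_3\in\{x_1,x_2\}$. All elements of $G_0$ have even length, so each coset has a well-defined parity, which every simple reflection reverses. The cosets $x_1$ and $x_2$ have opposite parity, and hence $sx_3=s'x_3$. It follows that $s_2x_3\in\{x_1,x_2\}$, which is impossible because $s_2$ exchanges $x_1$ and $x_2$.

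In the general case, choose $I\subseteq S$ of type $D_4$, and regard $G_0$ as a subgroup of $W_I$. A shelling of $\Sigma/G_0$ for $W$ would restrict to an order on $W_I/G_0$ satisfying \eqref{eq:shelling} for all $J\subseteq I$, with restriction sets $R(x)\cap I$. We have just shown that there is no such order.

Finally, Lange \cite{lange} proved that the quotient of the unit sphere by a finite orthogonal group generated by products of two reflections is a sphere. This applies to $\Sigma/G_0$ by Lemma \ref{lem:g0} (i).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{rmk}
The choice of potential in Lemma \ref{lem:potential} can be made explicit. List the witnesses constructed in Section \ref{sec:small} as $h_1,\dots,h_m$, and take $f=\sum_j\varepsilon^jh_j$ for small $\varepsilon>0$. The sign of $c_f(x,y)$ is then that of the first nonzero number $c_{h_j}(x,y)$. In particular, the basis element $b_x$ is determined by comparing $x$ with its images under the $n-1$ simple reflections, without constructing the rest of the shelling.
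\end{rmk}

\begin{rmk}
The permutation module of a quasiparabolic set deforms to a module for the Iwahori--Hecke algebra over $\Z[q]$ \cite[Theorem 7.1]{rv}. By Theorem \ref{thm:main}, this construction applies to $S_n/G$ for every group $G$ generated by small permutations, with the heights given by the sizes of the generalized Rothe diagrams.
\end{rmk}

\begin{rmk}
The quotient in type $D_4$ is a non-shellable $3$-sphere with eight facets. Small non-shellable spheres whose simplices may meet in more than one face were constructed earlier by Vince \cite{vince}. The point of Theorem \ref{thm:de} is that such a sphere occurs as a quotient of a Coxeter complex.
\end{rmk}

\begin{rmk}
Theorems \ref{thm:main} and \ref{thm:de} show that, among the irreducible simply-laced types, type $A$ is the only one in which every subgroup generated by reflections and products of two reflections has a shellable quotient. We have not settled the corresponding question for the other irreducible types, including the signed permutation groups. Theorem \ref{thm:qp} provides shellings for all subgroups with a potential in any type, such as the stabilizers in Example \ref{exa:frames}, so a natural next step is to classify these subgroups.
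\end{rmk}

\end{document}
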